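# Derivatives of stochastic evolution equations with respect to the initial value: the critical exponent 1/2 and beyond

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andersson, Jentzen, Kurniawan and Welti proved that the $k$-th derivative of the solution of a parabolic stochastic evolution equation with respect to its initial value extends to $H_{-\delta_1}\times\dots\times H_{-\delta_k}$ when $\sum\delta_i<1/2$. Under the same hypotheses we prove a stronger estimate, which is optimal for every generator, and we settle the critical case. Every generator $A$ has a finite index $m(A)$ such that the extension holds at $\sum\delta_i=1/2$, for all coefficients and noises, exactly when at least $m(A)$ of the $\delta_i$ are nonzero. We then show that the threshold rises from $1/2$ to $1$ once the noise on an arbitrarily short initial interval is averaged out. This gives estimates of every order for the Kolmogorov semigroup, in a range of exponents that is sharp up to its boundary.

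## 1. Introduction

### 1.1 Setting

We use the setting of [1]. Let $H,U$ be nontrivial separable real Hilbert spaces and let $T>0$. Let $W$ be a cylindrical Wiener process on $U$ with respect to a normal filtration $(\mathcal F_t)$. Let $A$ generate a strongly continuous analytic semigroup on $H$, with spectrum in $\{\operatorname{Re}z<\eta\}$. Put $\Lambda=\eta-A$, and let $H_{-r}$ be the completion of $H$ for $\|v\|_{-r}=\|\Lambda^{-r}v\|$.

We write $f\in C_b^n$ if $f$ is $n$ times continuously Fréchet differentiable and $|f|_n:=\sum_{j=1}^n\sup_x\|f^{(j)}(x)\|<\infty$. The function $f$ itself may be unbounded. Let $F\in C_b^n(H,H)$ and $B\in C_b^n(H,HS(U,H))$, and let $X^x$ be the mild solution of
$$dX_t=(AX_t+F(X_t))\,dt+B(X_t)\,dW_t,\qquad X_0=x.$$
Set $P_t\varphi(x)=\mathbb E\varphi(X_t^x)$. For $1\le k\le n$ and $\mathbf u\in H^k$, let $D^kX_t^x\mathbf u$ be the $k$-th derivative of $x\mapsto X^x_t\in L^p(\Omega;H)$ in the directions $u_1,\dots,u_k$. For $\delta\in[0,\infty)^k$ put
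$$|\delta|=\sum_i\delta_i,\qquad \|\mathbf u\|_{-\delta}=\prod_i\|u_i\|_{-\delta_i},\qquad e^{sA}\mathbf u=(e^{sA}u_1,\dots,e^{sA}u_k).$$

Fix $\kappa\in(0,\frac12]$ and put $\alpha=1-\kappa$, $\beta=\frac12-\kappa$. Let $K$ bound $\|F(0)\|+|F|_n$ and $\|B(0)\|+|B|_n$ when $F$ and $B$ are regarded as maps into $H_{-\alpha}$ and $HS(U,H_{-\beta})$. As in [1], our upper bounds depend on $F,B$ only through these weak norms, which matters when rough noise is mollified. The arbitrary $\alpha<1$, $\beta<\frac12$ of [1] reduce to ours by taking $\kappa=\min(1-\alpha,\frac12-\beta)$.

Throughout, $p\in[2,\infty)$ and $t\in(0,T]$. Constants may depend on $A,\eta,T,n,\kappa,K,p$ and the exponents. They never depend on time variables, initial values, directions or test functions.

### 1.2 Previous results

The main theorem of Andersson, Jentzen, Kurniawan and Welti [1] states that, **if $|\delta|<\frac12$**, then
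$$\|D^kX_t^x\mathbf u\|_{L^p}\le C\,t^{\kappa\mathbf 1_{k\ge2}-|\delta|}\,\|\mathbf u\|_{-\delta}.\tag{1.1}$$
If $F^{(k)}$ and $B^{(k)}$ are Lipschitz, it also gives
$$\|D^kX_t^x\mathbf u-D^kX_t^y\mathbf u\|_{L^p}\le C\,t^{\kappa-|\delta|}\,\|x-y\|\,\|\mathbf u\|_{-\delta}.\tag{1.2}$$

Hefter, Jentzen and Kurniawan [3] constructed an equation with diagonal generator for which (1.1) fails whenever $|\delta|>\frac12$. Neither paper decides the case $|\delta|=\frac12$. For $k=1$ and, say, self-adjoint $A$, that case is within reach of energy estimates or stochastic maximal regularity (see [7]). To my knowledge the general case was open.

Andersson, Hefter, Jentzen and Kurniawan [2] proved, again for $|\delta|<\frac12$, that
$$|(P_t\varphi)^{(k)}(x)\mathbf u|\le C|\varphi|_k\,t^{-|\delta|}\|\mathbf u\|_{-\delta}.$$
Bréhier and Debussche [4] passed this barrier for one-dimensional equations with Nemytskii and Burgers-type coefficients built from $C^3$ functions. Using Malliavin calculus and $L^q$-based norms, they reached $\delta_1<1$ for $k=1$ and $\delta_1,\delta_2<\frac12$ for $k=2$. They mention higher derivatives as a problem for future work. Recent related estimates treat the Laplacian with Gaussian and Poisson noise under additional structural hypotheses [5], and the Allen–Cahn equation [6]. For general coefficients as in §1.1, the best range I know of is $|\delta|<\frac12$.

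### 1.3 New results

For $q\in\{1,2\}$ define
$$\mathcal M_q(t;\mathbf u)=\Big(\frac1t\int_0^t\prod_i\|e^{sA}u_i\|^q\,ds\Big)^{1/q}.$$

**Theorem A (optimal estimate).** Let $1\le k\le n$.

1. We have $\|D^kX_t^x\mathbf u-\mathbf 1_{k=1}e^{tA}u_1\|_{L^p}\le Ct^\kappa\mathcal M_2(t;\mathbf u)$.
2. If $F^{(k)}$ and $B^{(k)}$ are $K$-Lipschitz for the weak norms above, then
$$\|D^kX_t^x\mathbf u-D^kX_t^y\mathbf u\|_{L^p}\le Ct^\kappa\mathcal M_2\big(t;(x-y,\mathbf u)\big).$$
3. Let $\dim U=\infty$. For each $k$ there is a bounded $B\in\bigcap_jC_b^j$ such that, with $F=0$ and for every $A$,
$$\|D^kX_t^0\mathbf u\|_{L^2}\ge\|D^kX_t^0\mathbf u-\mathbf 1_{k=1}e^{tA}u_1\|_{L^2}\ge c\,t^{1/2}\mathcal M_2(t;\mathbf u)$$
for all $t,\mathbf u$ and some $c>0$. Thus part 1 with $\kappa=\frac12$ is attained in every direction.

If $|\delta|<\frac12$, then $\mathcal M_2(t;\mathbf u)\le Ct^{-|\delta|}\|\mathbf u\|_{-\delta}$. So Theorem A contains (1.1) and (1.2), and it also allows a negative norm on $x-y$.

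Say that $A$ satisfies $(Q_q)$ if
$$\int_0^1\|sAe^{sA}v\|^q\,\frac{ds}s\le C\|v\|^q\qquad(v\in H).$$
Such conditions are used in control theory [8]. Since $sAe^{sA}$ is bounded on $(0,1]$, $(Q_q)$ implies $(Q_{q'})$ for $q'>q$. Let $m(A)$ be the least integer $m\ge1$ for which $(Q_{2m})$ holds.

**Theorem B (the critical case).**

1. $m(A)$ is finite for every $A$.
2. Estimate (1.1) holds if $|\delta|=\frac12$ and at least $m(A)$ entries of $\delta$ are nonzero. So does (1.2), under its Lipschitz hypothesis.
3. Let $A$ be unbounded and $\dim U=\infty$. For every other $\delta$ with $|\delta|\ge\frac12$, the coefficients of Theorem A(3) satisfy $\sup_{\mathbf u}\|D^kX^0_t\mathbf u\|_{L^2}/\|\mathbf u\|_{-\delta}=\infty$ for every $t$.
4. $m(A)=1$ if $\|e^{sA}\|\le e^{\omega s}$ for some $\omega$ and all $s\ge0$, in particular if $A$ is self-adjoint. Every positive integer equals $m(A)$ for some $A$.

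To go beyond $\frac12$, call $\delta\in[0,1)^k$, $1\le k\le n$, **admissible** if
$$|\delta|<1,\qquad\text{and, when }k=n,\text{ also }\max_i\delta_i<\tfrac12 .$$
Let $\mathcal G_\varepsilon$ be the $\sigma$-algebra generated by the increments of $W$ on $[\varepsilon,T]$. Put $w(x)=1+\|x\|$. If $F$ and $B$ are themselves bounded by $K$ in the weak norms, one may take $w\equiv1$ instead.

**Theorem C (beyond 1/2).** Let $\delta\in[0,1)^k$ be admissible, let $\varphi\in C_b^n(H,\mathbb R)$, and let $N_*=\lceil2/\kappa\rceil$.

1. For $0<\varepsilon\le t$,
$$\big\|\mathbb E[D^kX_t^x\mathbf u\mid\mathcal G_\varepsilon]\big\|_{L^p}\le Cw(x)^{N_*}\Big(\frac1t\int_0^t(s+\varepsilon)^{-2|\delta|}ds\Big)^{1/2}\|\mathbf u\|_{-\delta}.$$
For $|\delta|>\frac12$ the integral factor is comparable to $t^{-1/2}\varepsilon^{1/2-|\delta|}$.
2. We have $|(P_t\varphi)^{(k)}(x)\mathbf u|\le C|\varphi|_n\,w(x)^{N_*}\,t^{-|\delta|}\|\mathbf u\|_{-\delta}$.
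3. If $k\le n-1$, then $|(P_t\varphi)^{(k)}(x)\mathbf u|\le C|\varphi|_n\,w(x)^{N_*}\mathcal M_1(t;\mathbf u)$. For such $k$, part 2 therefore also holds when $|\delta|=1$ and at least $2m(A)$ entries of $\delta$ are nonzero.

For $n=2$, part 2 gives the Bréhier–Debussche range for arbitrary generators and arbitrary $C_b^2$ coefficients. For $n=3$ and self-adjoint $A$, part 3 reaches the endpoint $(\frac12,\frac12)$. Theorem C does not contain the results of [4–6], whose equations fall outside the setting of §1.1.

Section 6 shows that parts 1 and 2 can fail if $|\delta|>1$, or if $k=n$ and $\max\delta_i>\frac12$. It also shows that a weight is needed for unbounded $B$, and that the power of $\varepsilon$ is optimal. We do not decide every boundary case of Theorem C.

## 2. Preliminaries

The semigroup $S(s)=e^{-s\Lambda}=e^{-\eta s}e^{sA}$ is analytic and exponentially stable, and each $S(s)$ is injective. The operators $(s\Lambda)^rS(s)$ are uniformly bounded for $s>0$ and $r\in[0,2]$. Hence
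$$\|e^{sA}v\|_{-r}\le Cs^{r-r'}\|v\|_{-r'}\qquad(0\le r\le r'\le1,\ 0<s\le2T).\tag{2.1}$$

For $\emptyset\ne I\subset[k]:=\{1,\dots,k\}$, write $X^I_t=D^{|I|}X^x_t(u_i)_{i\in I}$, and let $\Pi(I)$ be the set of partitions of $I$. For a smooth map $G$ put
$$G^I_s=\sum_{\varpi\in\Pi(I)}G^{(|\varpi|)}(X^x_s)(X^J_s)_{J\in\varpi}.$$
Also put $X^\emptyset=X^x$ and $G_s^\emptyset=G(X^x_s)$. Besides the standard flow and Markov properties [13], we use two known facts.

* By [1, Theorem 2.1], $x\mapsto X^x$ is of class $C_b^n$ into the predictable processes normed by $\sup_t\|\cdot\|_{L^p}$, for every $p$. For $I\neq\emptyset$,
$$X^I_t=e^{tA}u_I+\int_0^te^{(t-s)A}F^I_s\,ds+\int_0^te^{(t-s)A}B^I_s\,dW_s,\tag{2.2}$$
where $u_{\{i\}}=u_i$, and $u_I=0$ if $|I|\ge2$.
* By the chain rule [2, §3], $P_t$ preserves $C_b^n(H,\mathbb R)$, and
$$(P_t\varphi)^{(k)}(x)\mathbf u=\sum_{\varpi\in\Pi([k])}\mathbb E\,\varphi^{(|\varpi|)}(X^x_t)(X^J_t)_{J\in\varpi}.\tag{2.3}$$

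For $f\ge0$ define the monotone subadditive operator
$$\mathcal Kf(t)=\int_0^t(t-s)^{-\alpha}f(s)\,ds+\Big(\int_0^t(t-s)^{-2\beta}f(s)^2\,ds\Big)^{1/2}.$$
Suppose that $F^I_s$ and $B^I_s$ have $L^p$ norms at most $f(s)$ in $H_{-\alpha}$ and $HS(U,H_{-\beta})$. By (2.1) and the Burkholder–Davis–Gundy inequality, the two integrals in (2.2) then have $L^p(\Omega;H)$ norm at most $C\mathcal Kf(t)$.

## 3. Proof of Theorem A

For a nonincreasing function $a:[0,T]\to(0,\infty)$, set
$$\bar a(t)=\Big(\frac1t\int_0^ta(s)^2ds\Big)^{1/2},\qquad\hat a(t)=a(t)+t^\kappa\bar a(t).$$

**Lemma 3.1.** Let $a,b$ be such functions.

1. $\hat a\,\hat b\le C\,\widehat{ab}$.
2. If $z\ge0$ is bounded and measurable and $z\le c\,\mathcal K(z+\hat a)$, then $z(t)\le Ct^\kappa\bar a(t)$.

The constants depend only on $c,\kappa,T$.

*Proof.* We have $a\le\bar a$ and $b\le\bar b$. Chebyshev's integral inequality for the nonincreasing functions $a^2,b^2$ gives $\bar a\,\bar b\le\overline{ab}$. Expanding $\hat a\hat b$ proves part 1.

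For $s\le t$ we have $s\,\bar a(s)^2\le t\,\bar a(t)^2$. Therefore $\hat a(s)\le C\bar a(t)$ on $[t/2,t]$, and
$$\int_0^t\hat a^2\le2t\,\bar a(t)^2\Big(1+\int_0^ts^{2\kappa-1}ds\Big)\le Ct\,\bar a(t)^2 .$$
Split the integrals defining $\mathcal K\hat a(t)$ at $t/2$. Use the pointwise bound on $[t/2,t]$, and the integral bound with Cauchy–Schwarz on $[0,t/2]$. This gives $\mathcal K\hat a(t)\le Ct^\kappa\bar a(t)$.

For $\lambda>0$ let $Q=\sup_te^{-\lambda t}z(t)/(t^\kappa\bar a(t))$. This is finite, because $\mathcal K$ maps bounded functions to $O(t^\kappa)$ and $\bar a\ge a(T)>0$. For $s\le t$ we have $z(s)\le Qe^{\lambda s}s^{\kappa-1/2}t^{1/2}\bar a(t)$. Substituting $s=\theta t$ gives
$$\mathcal Kz(t)\le Qe^{\lambda t}t^{2\kappa}\bar a(t)\,\omega(\lambda t),$$
where
$$\omega(r)=\int_0^1\frac{\theta^{\kappa-1/2}e^{-r(1-\theta)}}{(1-\theta)^{\alpha}}d\theta+\Big(\int_0^1\frac{\theta^{2\kappa-1}e^{-2r(1-\theta)}}{(1-\theta)^{2\beta}}d\theta\Big)^{1/2}.$$
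The function $\omega$ is bounded and tends to $0$ at infinity. So we can choose $\lambda=\lambda(c,\kappa,T)$ with $c\sup_{t\le T}t^\kappa\omega(\lambda t)\le\frac12$. Then $Q\le C+Q/2$. ∎

**Proof of A(1).** We may assume that all $u_i\ne0$. Put $a_i(s)=\sup_{r\ge s}\|S(r)u_i\|$ and $a_I=\prod_{i\in I}a_i$. These functions are positive and nonincreasing. Moreover $a_i(s)\asymp\|e^{sA}u_i\|$ on $[0,T]$, so $\overline{a_{[k]}}(t)\asymp\mathcal M_2(t;\mathbf u)$.

We prove by induction on $|I|$, for all $p$ simultaneously, that
$$z_I(t):=\|X^I_t-e^{tA}u_I\|_{L^p}\le Ct^\kappa\,\overline{a_I}(t).\tag{3.1}$$
Note that (3.1) implies $\|X_t^I\|_{L^p}\le C\widehat{a_I}(t)$.

Let $G\in\{F,B\}$. The term of $G^I_s$ with $\varpi=\{I\}$ has $L^p$ norm at most $C(z_I+a_I)(s)$. Every other term involves only smaller sets. By Hölder's inequality, the induction hypothesis and Lemma 3.1(1), its norm is at most $C\prod_{J\in\varpi}\widehat{a_J}(s)\le C\widehat{a_I}(s)$. Thus $z_I\le C\mathcal K(z_I+\widehat{a_I})$, and Lemma 3.1(2) gives (3.1). ∎

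The same lemma, with the constant function $a=1+\|x\|$, applies to $\|X_t^x-e^{tA}x\|_{L^p}$. We record the consequences
$$\|X^x_t\|_{L^p}\le C(1+\|x\|),\qquad\|D^kX^x_t\mathbf u\|_{L^p}\le C\mathcal M_2(t;\mathbf u)\le C\prod_i\|u_i\|.\tag{3.2}$$

**Proof of A(2).** Put $u_0=x-y\neq0$ and define $a_0$ as above. For $I\subset[k]$, possibly empty, let $Y^I$ be the difference of the processes $X^I$ based at $x$ and at $y$. We show by induction on $|I|$, for all $p$, that
$$z(t):=\|Y^I_t-\mathbf 1_{I=\emptyset}e^{tA}u_0\|_{L^p}\le Ct^\kappa\,\overline{a_0a_I}(t).$$

For $I=\emptyset$, the Lipschitz property of $F,B$ gives $z\le C\mathcal K(z+a_0)$. For $I\ne\emptyset$, telescope the difference of the two expressions $G^I_s$, changing one factor at a time. Each resulting term contains exactly one difference. It is either some $Y^J_s$ with $\emptyset\ne J\subset I$, or $G^{(j)}(X^x_s)-G^{(j)}(X^y_s)$, which has norm at most $C\|Y^\emptyset_s\|$.

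The single term containing $Y^I_s$ has $L^p$ norm at most $Cz(s)$. The others have norm at most $C\widehat{a_0a_I}(s)$, by Hölder's inequality, (3.1), the induction hypothesis and Lemma 3.1(1). In both cases Lemma 3.1(2) finishes the proof. ∎

**Proof of A(3).** Regard the Hilbert tensor power $H^{\otimes k}$ as a closed subspace of $U$. Fix a unit vector $e\in H$ and a function $\chi\in C_c^\infty(\mathbb R)$ equal to $1$ on $[-2,2]$. Define
$$B(x)h=\frac{\chi(\|x\|^2)}{k!}\,\langle x^{\otimes k},h\rangle\,e .$$
Then $B^{(j)}(0)=0$ for $0\le j<k$. Also $(B^{(k)}(0)\mathbf v)h=\langle\operatorname{Sym}\mathbf v,h\rangle e$, where $\operatorname{Sym}\mathbf v$ is the symmetrization of $v_1\otimes\dots\otimes v_k$.

We have $\|\operatorname{Sym}\mathbf v\|\ge c_k\prod_i\|v_i\|$ with $c_k>0$. Indeed, it suffices to consider unit vectors in $\mathbb R^k$. For these, the polynomial $y\mapsto\langle\operatorname{Sym}\mathbf v,y^{\otimes k}\rangle=\prod_i\langle v_i,y\rangle$ is not zero. So $\operatorname{Sym}\mathbf v\ne0$, and compactness gives the bound.

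At $x=0$ the solution is identically zero. By (2.2),
$$D^kX^0_t\mathbf u-\mathbf 1_{k=1}e^{tA}u_1=\int_0^te^{(t-s)A}B^{(k)}(0)(X_s^{\{1\}},\dots,X_s^{\{k\}})\,dW_s.\tag{3.3}$$
The right side is centred, which gives the first inequality. If $k\ge2$, then $X^{\{i\}}_s=e^{sA}u_i$. If $k=1$, then $\mathbb E\|X_s^{\{1\}}\|^2\ge\|e^{sA}u_1\|^2$. The second inequality now follows from Itô's isometry and $\inf_{r\le T}\|e^{rA}e\|>0$. ∎

## 4. Proof of Theorem B

Put $\Psi_s=s\Lambda S(s)$ and $d\mu=ds/s$ on $(0,\infty)$. We have $\Psi_s=e^{-\eta s}(\eta se^{sA}-sAe^{sA})$, and $\|\Psi_s\|$ decays exponentially at infinity. So $(Q_q)$ is equivalent to
$$\int_0^\infty\|\Psi_sv\|^q\,d\mu\le C\|v\|^q,$$
and only the integral near $0$ matters.

### 4.1 Parts 2 and 3

**Lemma 4.1.** Let $q\in\{1,2\}$ and fix $t\in(0,T]$. Let $|\delta|=1/q$, and let $m$ be the number of nonzero entries of $\delta$. Then
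$$\int_0^t\prod_i\|e^{sA}u_i\|^q\,ds\le C\|\mathbf u\|_{-\delta}^q\qquad(\mathbf u\in H^k)\tag{4.1}$$
holds for some $C$ if and only if $(Q_{qm})$ holds.

*Proof.* For $0<r\le1$ put $\phi_r(s;v)=\|(s\Lambda)^rS(s)v\|$. Then
$$\|\Psi_{2s}v\|\le C\phi_r(s;v),\qquad\phi_r(s;v)\le C\int_1^\infty\theta^{-r}\|\Psi_{\theta s/2}v\|\,\frac{d\theta}\theta.\tag{4.2}$$
The first bound follows by factoring out $(s\Lambda)^{1-r}S(s)$. The second follows from $\Lambda^rS(s)v=\int_s^\infty\Lambda^{1+r}S(s')v\,ds'$ and $\|\Lambda^{1+r}S(s')v\|\le C(s')^{-1-r}\|\Psi_{s'/2}v\|$.

Assume $(Q_{qm})$. By (4.2) and Minkowski's inequality, $\|\phi_r(\cdot\,;v)\|_{L^{qm}(\mu)}\le C\|v\|$. Since $q|\delta|=1$, the left side of (4.1) is at most
$$C\prod_{\delta_i=0}\|u_i\|^q\int_0^\infty\prod_{\delta_i>0}\phi_{\delta_i}(s;\Lambda^{-\delta_i}u_i)^q\,d\mu(s).$$
Hölder's inequality with $m$ equal exponents gives (4.1).

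Conversely, assume (4.1) and let $v\in D(A)$. Take $u_i=\Lambda^{\delta_i}v$ if $\delta_i>0$. For the other indices take a fixed nonzero vector, whose orbit is bounded away from zero on $[0,T]$. The first bound in (4.2) gives $\int_0^t\|\Psi_{2s}v\|^{qm}d\mu\le C\|v\|^{qm}$. Density and Fatou's lemma give $(Q_{qm})$. ∎

Under the hypothesis of B(2), Lemma 4.1 with $q=2$ on $[0,T]$ gives $\mathcal M_2(t;\mathbf u)\le Ct^{-1/2}\|\mathbf u\|_{-\delta}$. So B(2) follows from Theorem A and (2.1). For $|\delta|=\frac12$, B(3) follows from A(3) and Lemma 4.1.

Now let $|\delta|>\frac12$, and suppose that the supremum in B(3) is finite. It remains finite if each $\delta_i$ is replaced by $\min(\delta_i,1)$, so we may assume $\delta_i\le1$. We have $\|S(s)u\|\le C\|e^{s'A}u\|$ for $s'\le s\le t$. Together with A(3), this gives $s^{1/2}\prod_i\|\Lambda^{\delta_i}S(s)\|\le C$ for $s\le t$. By (4.2),
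$$\|\Psi_{2s}\|^k\le Cs^{|\delta|-1/2}.$$
Hence $\int_0^t\|\Lambda S(s)\|\,ds<\infty$. So $S$ is norm continuous at $0$ and $A$ is bounded, a contradiction. ∎

### 4.2 Part 1

This is a semigroup analogue of the Gurariĭ–Gurariĭ and James theorem [10], by which every normalized basis of a superreflexive space has a lower $\ell^q$ estimate for some finite $q$. We follow the classical pattern for such results: obtain a small gain at one scale, then iterate.

Fix $M\ge1$ bounding $\|S(s)\|$, $\|s\Lambda S(s)\|$ and $\|s^2\Lambda^2S(s)\|$ for all $s>0$. Given $0<\tau_0<\dots<\tau_\ell$, write $\Delta_b=S(\tau_{b-1})-S(\tau_b)$.

**Lemma 4.2.** There is an integer $\ell\ge2$, depending only on $M$, such that $\sum_{b=1}^\ell\|\Delta_bv\|\le\frac34\ell\,\|v\|$ for all such $\tau_0,\dots,\tau_\ell$ and all $v\in H$.

*Proof.* Clearly $\|\Delta_b\|\le2M$. Integrating $S'=-\Lambda S$ gives, for $s>0$,
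$$\|\Delta_b\|\le M\log\frac{\tau_b}{\tau_{b-1}},\qquad\|\Delta_bS(s)\|\le\frac{M\tau_b}s,\qquad\|\Delta_b(\mathrm{Id}-S(s))\|\le\frac{2Ms}{\tau_{b-1}}.\tag{4.3}$$
Let $\|v\|=1$. Call the interval $[\tau_{b-1},\tau_b]$ *large* if $\|\Delta_bv\|\ge\frac12$. A large interval satisfies $\tau_b/\tau_{b-1}\ge e^{1/(2M)}$.

Choose integers $R,r$ with $\log R>2+4\pi M^2$ and $e^{r/(2M)}\ge4MR$. We claim that, for any $\ell$, fewer than $J=(2r+1)R$ intervals are large.

Otherwise, split the first $J$ large intervals into $R$ consecutive groups of $2r+1$. Let $b_i$ index the middle interval of group $i$, and let $s_i$ be the left endpoint of the first interval of that group. Then
$$\frac{s_j}{\tau_{b_i-1}}\le\frac1{4MR}\quad(j\le i),\qquad\frac{\tau_{b_i}}{s_j}\le\frac1{4MR}\quad(j>i).$$
Put $f_i=\Delta_{b_i}^*\Delta_{b_i}v/\|\Delta_{b_i}v\|^2$ and $x_j=S(s_j)v$. Then $\|f_i\|\le4M$ and $\|x_j\|\le M$. By (4.3),
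$$|\langle f_i,x_j\rangle-\mathbf 1_{j\le i}|\le1/R.$$
Hilbert's inequality says that the matrix $(\mathbf 1_{i\ne j}/(i-j))$ has norm at most $\pi$ on $\ell^2$. Applying it coordinatewise in $H$ gives
$$4\pi M^2R\ \ge\ \sum_{i\ne j}\frac{\langle f_i,x_j\rangle}{i-j}\ \ge\ \sum_{d=1}^{R-1}\frac{R-d}d-R\ \ge\ R\log R-2R.$$
This contradicts the choice of $R$ and proves the claim.

Thus $\sum_b\|\Delta_bv\|\le2MJ+\ell/2$, and any $\ell\ge8MJ$ works. ∎

Fix this $\ell$. Let $V(L)$ be the supremum of $\int_E\|\Psi_sv\|\,d\mu$ over $\|v\|\le1$ and compact sets $E\subset(0,\infty)$ with $\mu(E)\le L$. Clearly $V(L)\le ML$.

Let $E$ be compact with $0<\mu(E)\le\ell L$. Choose $\tau_0<\dots<\tau_\ell$ so that the sets $E_b=E\cap[\tau_{b-1},\tau_b]$ cover $E$ and have equal measure. We have
$$\|\Psi_s(\mathrm{Id}-\Delta_b)\|\le\|\Psi_s(\mathrm{Id}-S(\tau_{b-1}))\|+\|\Psi_sS(\tau_b)\|\le M\Big(\frac{\tau_{b-1}}s+\frac s{\tau_b}\Big).$$
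The right side has $\mu$-integral at most $2M$ over $[\tau_{b-1},\tau_b]$. Hence $\int_{E_b}\|\Psi_sv\|\,d\mu\le V(L)\|\Delta_bv\|+2M$ for $\|v\|\le1$. Summing over $b$ and using Lemma 4.2,
$$V(\ell L)\le\tfrac34\ell\,V(L)+2M\ell .$$
Iteration gives $V(L)\le CL^\theta$ for $L\ge1$, where $\theta=\log(3\ell/4)/\log\ell\in(0,1)$.

Let $\|v\|\le1$ and $\lambda>0$. A compact set $E\subset\{s:\|\Psi_sv\|>\lambda\}$ with $\mu(E)\ge1$ satisfies $\lambda\mu(E)\le C\mu(E)^\theta$. By inner regularity,
$$\mu\{s:\|\Psi_sv\|>\lambda\}\le\max\big(1,(C/\lambda)^{1/(1-\theta)}\big).$$
Since also $\|\Psi_sv\|\le M$, condition $(Q_q)$ holds for every $q>1/(1-\theta)$. ∎

### 4.3 Part 4

Condition $(Q_q)$ does not involve $\eta$. If $\|e^{sA}\|\le e^{\omega s}$, take $\eta>\omega$. Then $\Lambda$ is invertible, m-accretive, and sectorial of angle less than $\pi/2$. Such an operator has a bounded $H^\infty$ calculus, and McIntosh's theorem gives $\int_0^\infty\|\Psi_sv\|^2d\mu\le C\|v\|^2$ [12, Chapter 7]. So $m(A)=1$.

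For $m\ge2$ we use the standard construction of a diagonal semigroup on Babenko's conditional basis. Haak [9] uses the same construction, choosing the semigroup after the exponent $q$. By part 1, no single semigroup can violate every $(Q_q)$.

Define $a\in(0,1)$ by $2/(1-a)=2m-1$. Let $H$ be the closed real span of the functions $e_j(\xi)=e^{\mathrm ij\xi}$, $j\ge1$, in $L^2((-\pi,\pi),|\xi|^ad\xi;\mathbb C)$. By Babenko's theorem [11], Fourier partial sums are uniformly bounded in this weighted space. So $(e_j)$ is a Schauder basis of $H$, with vectors of equal norm. By summation by parts, sequences of bounded variation act as bounded multipliers. The sequences $(e^{-2^js})_j$ and $k_j(s)=2^jse^{-2^js}$ have variation bounded uniformly in $s$. Hence $e^{sA}e_j=e^{-2^js}e_j$ defines a bounded analytic $C_0$-semigroup.

For $v=\sum c_je_j$ and $q\ge1$,
$$\int_0^1\|sAe^{sA}v\|^q\,d\mu\asymp\sum_j|c_j|^q.$$
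For the lower bound, apply the $j$-th coordinate functional for $s\in[2^{-j},2^{1-j}]$; these functionals are uniformly bounded. For the upper bound, use $\|sAe^{sA}v\|\le C\sum_jk_j(s)|c_j|$, Jensen's inequality, $\sup_s\sum_jk_j(s)<\infty$ and $\int k_j\,d\mu\le1$.

Let $q>2/(1-a)$. Then $|\xi|^{-a/2}\in L^r(-\pi,\pi)$ for $\frac1r=\frac12-\frac1q$. The Hausdorff–Young and Hölder inequalities give $\|c\|_{\ell^q}\le C\|v\|_{L^{q'}(d\xi)}\le C\|v\|_H$. So $(Q_{2m})$ holds.

For $v=e_1+\dots+e_J$ we have $|v(\xi)|\le\min(J,\pi/|\xi|)$. Thus $\|v\|_H\le CJ^{(1-a)/2}$, while $\|c\|_{\ell^q}=J^{1/q}$. So $(Q_{2m-2})$ fails, and $m(A)=m$. ∎

## 5. Proof of Theorem C

We keep the base point on the true solution, but transport the directions by the linear flow $e^{sA}$. Comparison with the linear flow is in the spirit of the mild Itô calculus used in [14]. Over a short time, a single stochastic integral is centred, so its contribution is of second order. This elementary cancellation replaces the Malliavin integration by parts of [4].

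For both choices of $w$, the function $w$ is convex and $w\geq1$. The weak norms of $F(y)$ and $B(y)$ are at most $Cw(y)$. By (3.2),
$$w(e^{sA}y)+\|w(X_s^y)\|_{L^p}\le Cw(y).\tag{5.1}$$

For $\psi\in C_b^n(H,\mathbb R)$, $\gamma\in[0,1)^m$ with $1\le m\le n$, and an integer $N\ge0$, let $[\psi]_{\gamma,N}\in[0,\infty]$ be the least constant in
$$|\psi^{(m)}(y)\mathbf v|\le[\psi]_{\gamma,N}\,w(y)^N\|\mathbf v\|_{-\gamma}.$$
Let $[\psi]'_{\rho,N}$ be the maximum of $[\psi]_{\gamma,N}$ over the tuples $\gamma=(\rho,0,\dots,0)$ of length at most $n-1$. Let $[\psi]''_{\nu,N}$ be the maximum over the tuples $(\nu,\nu,0,\dots,0)$ of length at most $n$. Empty maxima are zero.

### 5.1 One step

**Lemma 5.1.** For $k\le n$, $s\in(0,T]$ and $\mathbf v\in H^k$, put
$$\mathcal R_s(\psi,y,\mathbf v)=(P_s\psi)^{(k)}(y)\mathbf v-\mathbb E\,\psi^{(k)}(X^y_s)\,e^{sA}\mathbf v .$$
Let $\rho\in[0,\alpha]$ and $\nu\in[0,\beta]$. If $k=n$, let $\gamma^1,\dots,\gamma^n\in[0,1)^n$ satisfy $\gamma^i_i\le\beta$. Then
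$$\begin{aligned}|\mathcal R_s(\psi,y,\mathbf v)|\le Cw(y)^{N+1}\Big\{&\big(s^{\kappa+\rho}[\psi]'_{\rho,N}+s^{2\kappa+2\nu}[\psi]''_{\nu,N}\big)\prod_j\|v_j\|\\&+\mathbf 1_{k=n}\sum_{i=1}^ns^{\kappa+\gamma^i_i}[\psi]_{\gamma^i,N}\,\|v_i\|\prod_{j\ne i}\|v_j\|_{-\gamma^i_j}\Big\}.\end{aligned}$$

*Proof.* Consider the processes $X^I$ with base point $y$ and directions $\mathbf v$, including $I=\emptyset$. Let $Z^I_{\rm d}$ and $Z^I_{\rm st}$ be the drift integral and the stochastic integral in the equation for $X_s^I$. Put $Z^I=Z^I_{\rm d}+Z^I_{\rm st}$.

Let $c_I=\prod_{i\in I}\|v_i\|$ for $I\ne\emptyset$, and let $c_\emptyset=w(y)$. By (3.2), (5.1) and Hölder's inequality, $F^I$ and $B^I$ have $L^p$ norms at most $Cc_I$ in the weak norms. So (2.1) and the Burkholder–Davis–Gundy inequality give, for every $p$,
$$\begin{aligned}\|Z^I_{\rm d}\|_{L^p(\Omega;H_{-r})}&\le Cs^{\kappa+r}c_I&&(0\le r\le\alpha),\\ \|Z^I_{\rm st}\|_{L^p(\Omega;H_{-r})}&\le Cs^{\kappa+r}c_I&&(0\le r\le\beta).\end{aligned}\tag{5.2}$$

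In (2.3), substitute $X^{\{i\}}_s=e^{sA}v_i+Z^{\{i\}}$, and $X^I_s=Z^I$ for $|I|\ge2$, and expand. The only term without a factor $Z$ is the one subtracted in $\mathcal R_s$. By symmetry of derivatives, $\mathcal R_s$ is a finite sum of terms
$$\mathbb E\,\psi^{(m)}(X^y_s)\big(Z^{I_1},\dots,Z^{I_l},(e^{sA}v_j)_{j\in J}\big).$$
Here $l\ge1$, $m=l+|J|$, the sets $I_1,\dots,I_l$ are nonempty, and $[k]$ is the disjoint union of $I_1,\dots,I_l,J$. We estimate each term by Hölder's inequality, (5.1) and (5.2).

*Case 1: $l\ge2$.* Measure $Z^{I_1}$ and $Z^{I_2}$ in $H_{-\nu}$ and all other arguments in $H$. The term is at most $Cw(y)^Ns^{2\kappa+2\nu}[\psi]''_{\nu,N}\,c_{[k]}$.

*Case 2: $l=1$ and $m\le n-1$.* Measure $Z^{I_1}_{\rm d}$ in $H_{-\rho}$. Its contribution is at most $Cw(y)^Ns^{\kappa+\rho}[\psi]'_{\rho,N}\,c_{[k]}$.

The variable $Z^{I_1}_{\rm st}$ is centred, and the other arguments are deterministic. In its contribution we may therefore subtract $\psi^{(m)}(e^{sA}y)$ from $\psi^{(m)}(X^y_s)$. Since $X_s^y=e^{sA}y+Z^\emptyset$, that contribution equals
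$$\int_0^1\mathbb E\,\psi^{(m+1)}(e^{sA}y+\theta Z^\emptyset)\big(Z^\emptyset,Z^{I_1}_{\rm st},(e^{sA}v_j)_{j\in J}\big)\,d\theta .$$
Measuring the first two arguments in $H_{-\nu}$ bounds it by $Cw(y)^{N+1}s^{2\kappa+2\nu}[\psi]''_{\nu,N}\,c_{[k]}$.

*Case 3: $l=1$ and $m=n$.* Then $k=n$ and $I_1=\{i\}$ for some $i$. Measure $Z^{\{i\}}$ in $H_{-\gamma^i_i}$ and each $e^{sA}v_j$ in $H_{-\gamma^i_j}$. This gives the $i$-th term of the last sum. ∎

### 5.2 Iteration

For fixed $\varphi,t,x,\mathbf u$ define
$$g(s)=\mathbb E\,(P_{t-s}\varphi)^{(k)}(X^x_s)\,e^{sA}\mathbf u,\qquad0\le s\le t .$$
Thus $g(0)=(P_t\varphi)^{(k)}(x)\mathbf u$. The Markov property gives, for $0<s\le t/2$,
$$\begin{aligned}g(0)-g(s)&=\mathcal R_s(P_{t-s}\varphi,x,\mathbf u),\\ g(s)-g(2s)&=\mathbb E\,\mathcal R_s(P_{t-2s}\varphi,X^x_s,e^{sA}\mathbf u).\end{aligned}\tag{5.3}$$
By (2.3) and (3.2), $\sup_{r\le T}|P_r\varphi|_n\le C|\varphi|_n$. So the first identity and Lemma 5.1, with all exponents zero, give $g(s)\to g(0)$ as $s\to0$. With $s_j=2^{-j}t$ we obtain
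$$g(0)-g(t/2)=\sum_{j\ge2}\big(g(s_j)-g(2s_j)\big).\tag{5.4}$$
In this sum $t-2s_j\in[t/2,t]$.

**Proposition 5.2.** Let $\sigma\in[0,\frac12)$, $\tau\in(0,T]$ and $\varphi\in C_b^n(H,\mathbb R)$. Suppose that $[P_r\varphi]_{\gamma,0}\le L$ for all $r\in(0,\tau]$ and all tuples $\gamma$ of length at most $n$ with $|\gamma|\le\sigma$. Let $\delta$ be admissible and put $N=\lceil2|\delta|/\kappa\rceil$. Then, for $t\le\tau$,
$$[P_t\varphi]_{\delta,N}\le CL\,t^{-(|\delta|-\sigma)_+}.\tag{5.5}$$
If $|\delta|>\sigma$, then also
$$|g(0)-g(t/2)|\le CL\,w(x)^N\big(1+t^{\kappa+\sigma-|\delta|}\big)\|\mathbf u\|_{-\delta}.\tag{5.6}$$
The constants do not depend on $\varphi,\tau,L$.

*Proof.* We use induction on $N$, simultaneously for all lengths $k\le n$. If $|\delta|\le\sigma$, and in particular if $N=0$, then (5.5) follows from the hypothesis. So let $|\delta|>\sigma$ and put
$$d=\min(\kappa/2,|\delta|),\qquad\rho=\min(\alpha,|\delta|-d),\qquad2\nu=\min(2\beta,|\delta|-d).$$
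If $k=n$, choose for each $i$ a tuple $\gamma^i$ with
$$0\le\gamma^i\le\delta\ \text{ componentwise},\qquad\gamma^i_i\le\beta,\qquad|\gamma^i|=|\delta|-\max(d,\delta_i-\beta).$$
To obtain it, first lower $\delta_i$ to $\min(\delta_i,\beta)$, and then lower entries further if necessary.

Every tuple $\gamma$ now appearing in Lemma 5.1 is admissible and satisfies $|\gamma|\le|\delta|-d$. Hence $\lceil2|\gamma|/\kappa\rceil\le N-1$. The induction hypothesis gives
$$[P_{t-2s_j}\varphi]_{\gamma,N-1}\le CL\,t^{-(|\gamma|-\sigma)_+}.$$
Moreover,
$$\kappa+\rho>|\delta|,\qquad2\kappa+2\nu>|\delta|,\qquad\kappa+|\gamma^i|>|\delta|.\tag{5.7}$$
The first two inequalities use $d<\kappa$ and $\kappa+\alpha=2\kappa+2\beta=1>|\delta|$. The third uses $d<\kappa$ and $\delta_i-\beta<\kappa$, that is, $\delta_i<\frac12$.

Apply Lemma 5.1, with $N-1$ in place of $N$, to the second identity in (5.3). Using (2.1) and (5.1), we bound $|g(s_j)-g(2s_j)|$ by finitely many terms
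$$CL\,w(x)^N\,t^{-(|\gamma|-\sigma)_+}\,s_j^{\theta+|\gamma|-|\delta|}\,\|\mathbf u\|_{-\delta},\qquad\theta\in\{\kappa,2\kappa\}.$$
By (5.7), each exponent of $s_j$ is positive. Summing over $j$ therefore turns the time factor into $Ct^{\theta+\min(|\gamma|,\sigma)-|\delta|}$. This is bounded if $|\gamma|\le\sigma$, and is at most $Ct^{\kappa+\sigma-|\delta|}$ otherwise. With (5.4), this proves (5.6).

Finally, the hypothesis with $\gamma=\sigma\delta/|\delta|$ and (2.1) give $|g(t/2)|\le CL\,t^{\sigma-|\delta|}\|\mathbf u\|_{-\delta}$. Adding this to (5.6) proves (5.5). ∎

### 5.3 Conclusion

**Proof of C(2).** Apply Proposition 5.2 with $\sigma=0$, $\tau=T$ and $L=C|\varphi|_n$. ∎

**Proof of C(3).** Apply Lemma 5.1 with $\rho=\alpha$, $\nu=\beta$ and $N=\lceil2\alpha/\kappa\rceil<N_*$. The last sum is absent, since $k<n$. By (5.5) with $\sigma=0$, both seminorms of $P_{t-2s_j}\varphi$ are at most $C|\varphi|_nt^{-1}$. With the nonincreasing function $a=a_{[k]}$ of Section 3, we get
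$$|g(s_j)-g(2s_j)|\le C|\varphi|_nw(x)^{N_*}\frac{s_j\,a(s_j)}t\le C|\varphi|_nw(x)^{N_*}\frac1t\int_{s_j/2}^{s_j}a(s)\,ds .$$
Also $|g(t/2)|\le C|\varphi|_n\,a(t/2)\le C|\varphi|_n\,t^{-1}\int_0^ta$. Summing in (5.4) proves the estimate. The assertion for $|\delta|=1$ follows from Lemma 4.1 with $q=1$. ∎

**Proof of C(1).** Write $\Theta=(t^{-1}\int_0^t(s+\varepsilon)^{-2|\delta|}ds)^{1/2}$. If $|\delta|<\frac12$, the claim follows from (3.2), since $\Theta\ge(2t)^{-|\delta|}$. So let $|\delta|\ge\frac12$. By the tower property we may replace $\varepsilon$ by $\varepsilon/2$, and thus assume $\varepsilon\le t/2$.

Let $\xi$ be an $H$-valued, $\mathcal G_\varepsilon$-measurable random variable with $\|\xi\|_{L^{p'}}\le1$. By duality it suffices to bound $\mathbb E\langle\xi,D^kX^x_t\mathbf u\rangle$. Let $X^{r,y}$ denote the solution started from $y$ at time $r$, and define
$$\varphi(y)=\mathbb E\langle\xi,X^{\varepsilon,y}_t\rangle .$$
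This function lies in $C_b^n(H,\mathbb R)$.

The pair $(\xi,X_t^{\varepsilon,y})$ is independent of $\mathcal F_\varepsilon$. Hence $\mathbb E\langle\xi,X_t^{\varepsilon,\zeta}\rangle=\mathbb E\varphi(\zeta)$ for simple $\mathcal F_\varepsilon$-measurable $\zeta$. By Lipschitz dependence on the initial value, this extends to all $\mathcal F_\varepsilon$-measurable $\zeta\in L^p$. Take $\zeta=X_\varepsilon^{\varepsilon-r,y}$, which has the law of $X^y_r$. The flow property gives
$$P_r\varphi(y)=\mathbb E\langle\xi,X_t^{\varepsilon-r,y}\rangle,\qquad0\le r\le\varepsilon .$$
In particular, the quantity to be bounded is $(P_\varepsilon\varphi)^{(k)}(x)\mathbf u$.

The elapsed time $t-\varepsilon+r$ lies in $[t/2,t]$. So (3.2) gives
$$|(P_r\varphi)^{(m)}(y)\mathbf v|\le C\mathcal M_2(t;\mathbf v)\qquad(1\le m\le n,\ 0\le r\le\varepsilon).\tag{5.8}$$
Thus Proposition 5.2 applies with $\sigma=\beta$, $\tau=\varepsilon$ and $L=Ct^{-\beta}$. Let $g$ be the function of §5.2 with final time $\varepsilon$ in place of $t$. Since $\kappa+\beta=\frac12\le|\delta|$, estimate (5.6) gives
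$$|g(0)-g(\varepsilon/2)|\le Cw(x)^{N_*}t^{-1/2}\varepsilon^{1/2-|\delta|}\|\mathbf u\|_{-\delta}\le Cw(x)^{N_*}\Theta\,\|\mathbf u\|_{-\delta}.$$
By (5.8) and (2.1),
$$|g(\varepsilon/2)|\le C\mathcal M_2(t;e^{\varepsilon A/2}\mathbf u)\le C\Theta\,\|\mathbf u\|_{-\delta}.$$
Adding the two bounds finishes the proof. ∎

## 6. Sharpness of Theorem C

Let $H=\mathbb R^2\oplus\ell^2$, with points $x=(z_1,z_2,y)$. Let $A=0$ on $\mathbb R^2$ and $Ae_j=-2^je_j$ on $\ell^2$, and take $\eta=1$. Then $\|e_j\|_{-r}\asymp2^{-jr}$. With $\chi$ as in Section 3, put
$$\lambda(y)=\sum_jy_j/j,\qquad h(y)=\chi(\|y\|^2)\lambda(y).$$
Fix $t>0$. All asymptotics below are for $j\to\infty$.

Examples (a)–(c) are triangular, like the one in [3]. In them $dy=Ay\,dt$, the noise is one-dimensional, and $\varphi(x)=z_2$. Since $\varphi$ is linear and $\|\mathbb EY\|\le\|\mathbb E[Y\mid\mathcal G_\varepsilon]\|_{L^p}$, a failure of C(2) at time $t$ is also a failure of C(1).

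**(a) The estimates can fail whenever $|\delta|>1$.** Take $dz_1=0$ and $dz_2=h(y)^kdt$. Then
$$(P_t\varphi)^{(k)}(0)(e_j,\dots,e_j)=k!\,j^{-k}\int_0^te^{-k2^js}ds\asymp j^{-k}2^{-j}.$$
This is not $O(2^{-j|\delta|})$.

**(b) They can fail whenever $k=n$ and $\delta_1>\frac12$.** Choose $0<\theta<\min(1,2\delta_1-1)$. Choose $f\in C_c^n(\mathbb R)$ with $f^{(n)}(z)=\operatorname{sgn}(z)|z|^\theta$ near $0$. Take $dz_1=h(y)\,dW$ and $dz_2=f(z_1)\,dt$.

Start from $(z,0,re_j)$ with $r$ near $1$. Then $z_1(s)$ has the law of $z+r\sigma_j(s)Z$, where $Z$ is standard normal and
$$\sigma_j(s)^2=\sigma_j^2\,(1-e^{-2^{j+1}s}),\qquad\sigma_j=j^{-1}2^{-(j+1)/2}.$$
Since $|f^{(n)}(z)|\le C|z|^\theta$, dominated convergence gives
$$\partial_r\partial_z^{n-1}P_t\varphi(z,0,re_j)\Big|_{z=0,\,r=1}=\int_0^t\mathbb E\big[f^{(n)}(\sigma_j(s)Z)\,\sigma_j(s)Z\big]ds\sim t\,\sigma_j^{1+\theta}\,\mathbb E|Z|^{1+\theta}.$$
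This is not $O(2^{-j\delta_1})$. The base points are unit vectors, so no power of $w$ restores the estimate.

**(c) A weight is needed when $B$ is unbounded.** Take $dz_1=\lambda(y)\,dW$ and $dz_2=\cos(z_1)\,dt$. Then
$$P_t\varphi(0,0,re_j)=\int_0^te^{-r^2\sigma_j(s)^2/2}ds.$$
Its derivative in $r$ at $r=1/\sigma_j$ is asymptotic to $-te^{-1/2}\sigma_j$. So for $k=1$ and $\delta_1>\frac12$ there is no bound uniform in $x$, although the coefficients are smooth.

**(d) The power of $\varepsilon$ is optimal.** Let $k\ge2$ and $\dim U=\infty$, and use the coefficients of Theorem A(3). Take $u_i=e_j$ for all $i$ and $\varepsilon=2^{-j}$. The integrand in (3.3) is deterministic, so conditioning on $\mathcal G_\varepsilon$ restricts the integral to $[\varepsilon,t]$. Therefore
$$\big\|\mathbb E[D^kX_t^0\mathbf u\mid\mathcal G_\varepsilon]\big\|_{L^2}\asymp\Big(\int_\varepsilon^te^{-2k2^js}ds\Big)^{1/2}\asymp\varepsilon^{1/2}\asymp\varepsilon^{1/2-|\delta|}\|\mathbf u\|_{-\delta}.$$
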